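# The K-user interference channel with delayed CSIT has (1+o(1))·NK/ln K degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $K$-user interference channel with $M$ antennas per transmitter, $N$ antennas per receiver, and completely outdated channel state information at the transmitters (CSIT). Hao and Clerckx achieved a sum degrees of freedom (DoF) tending to $64N/15$, and later work achieved order $\sqrt K$. We prove that the sum DoF $d$ satisfies
$$\frac NM+\sum_{k=1}^{\lfloor x\rfloor}\frac1k\ \le\ \frac{KN}{d}\ \le\ \frac NM+1+\ln x,\qquad x=\frac{KM}{M+N}\ge1 .$$
Hence $d=(1+o(1))NK/\ln K$. In particular, $K$ single-antenna transmitters that share no data asymptotically match the $K$-antenna broadcast channel of Maddah-Ali and Tse.

## 1. Model and results

We use the model of [1]. There are $K\ge2$ transmitter–receiver pairs, and in slot $t$ receiver $j$ observes
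$$Y_j(t)=\sum_{i=1}^K G_{ji}(t)X_i(t)+Z_j(t),\qquad G_{ji}(t)\in\mathbb C^{N\times M}.$$
All channel and noise entries are independent $\mathcal{CN}(0,1)$. The input $X_i(t)$ depends only on transmitter $i$'s message $W_i$ and on the channels of all links before slot $t$. Its average power is at most $P$. Receiver $j$ knows all channels and must decode $W_j$.

Write $\mathcal D$ for the DoF region, $d=d(M,N,K)$ for the sum DoF, and $H_k=1+\frac12+\dots+\frac1k$.

### Previous results

Hao and Clerckx [1, Theorem 1] proved $d(K,1,K)\ge d_{\rm HC}(K)$, where
$$d_{\rm HC}(K)=\max_{2\le n\le K}\frac{n^2}{1+n(n-1)\sigma_K},\qquad \sigma_K=1-\frac1{K-1}\sum_{l=2}^{K-1}\frac{K-l}{l^2-1}.$$
This tends to $64/15$. Their results for other ratios $M/N$ are also bounded in $K$. Further schemes for particular antenna ratios appear in [8, 9].

For $M=N=1$, Maleki, Jafar and Shamai [3] achieved $9/8$ with three users. Abdoli, Ghasemi and Khandani [4] achieved values tending to about $1.266$, and conjectured that $d$ is bounded in $K$. Kang and Choi [5] achieved $2K/(K+2)$.

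Castanheira, Silva and Gameiro [6, 7] disproved that conjecture by achieving order $\sqrt K$. To my knowledge, this is the best previously known growth rate.

The broadcast-channel converse [2, 10] gives $d\le KN/H_K$. For $M=N=1$ and $K=3$, linear schemes cannot exceed $9/7$ [11].

### New results

**Theorem 1.** Suppose $x=KM/(M+N)\ge1$, which always holds when $M\ge N$. Then
$$\max\Big\{H_K,\ \frac NM+H_{\lfloor x\rfloor}\Big\}\ \le\ \frac{KN}{d(M,N,K)}\ \le\ \frac NM+1+\ln x. \tag{1}$$
The right inequality is obtained by linear schemes giving all users the same DoF. The outer terms in (1) differ by less than $\ln2$.

The main contribution is the right inequality. The left one follows by extending the method of [2, 10].

**Corollary 2.** For fixed $M$ and $N$, we have $d=(1+o(1))NK/\ln K$ as $K\to\infty$. For all $M\ge N$ and $K\ge2$,
$$\frac{KN}{2+\ln(K/2)}\le d\le\frac{KN}{H_K}, \tag{2}$$
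and $\frac34\mathcal R\subseteq\mathcal D\subseteq\mathcal R$. Here $\mathcal R$ is the set of nonnegative tuples satisfying $\sum_k d_{\pi(k)}/k\le N$ for every permutation $\pi$.

A separate short scheme covers three and four users, so Theorem 1 of [1] is improved for every $K\ge3$.

**Theorem 3.** For every $K\ge3$,
$$d(K,1,K)\ \ge\ \max\left\{\frac{12K}{5K+8},\ \frac{K}{1+\frac1K+\ln\frac{K^2}{K+1}}\right\}\ >\ d_{\rm HC}(K).$$

The table gives rounded values for $N=1$. The comparison with [6, 7] is in order of growth, and those bounds are not tabulated.

| $K$ | 3 | 4 | 5 | 10 | 100 | 1000 |
|---|---|---|---|---|---|---|
| $M=K$, achieved in [1] | 1.500 | 1.662 | 1.791 | 2.231 | 3.633 | 4.158 |
| $M=K$, achieved here | 1.565 | 1.714 | 1.903 | 3.024 | 17.84 | 126.5 |
| $M=K$, upper bound | 1.636 | 1.920 | 2.190 | 3.414 | 19.28 | 133.6 |
| $M=1$, achieved here | 1.247 | 1.485 | 1.715 | 2.771 | 16.91 | 121.7 |
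| $M=1$, upper bound | 1.500 | 1.600 | 2.000 | 3.046 | 18.18 | 128.3 |

### Idea of the scheme

No transmitter can reconstruct the total interference seen by a receiver. We therefore treat that interference as a linear function of distributed data which the receiver *requests*, and we serve such requests recursively.

For motivation, take $N=1$. Suppose each receiver requests $r$ functions of each packet, namely its own symbols and some interference terms. Transmitting a packet once creates one more interference term.

Imagine that $r+1$ packets end up with the same *unordered* list of interference maps, although they differ in which map was added last and in their direct channels. If the receivers are given these $r+1$ functions of $r$ suitable combinations of the packets, their observations determine the rest. Each transmitter can form its share of these combinations alone.

The number of slots per packet would then satisfy
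$$C(r)\le1+\frac r{r+1}C(r+1).$$
After division by $r$, this recursion sums to a logarithm. Exact coincidences of channels have probability zero, so the proof replaces them by interpolation with symmetric polynomials.

Matching slots by their cross channels comes from ergodic alignment [13] and its delayed version [5]. Almost invariant spaces of polynomials come from Cadambe and Jafar [12]. The recursive use of delayed CSIT comes from [2]. The recursion on requests and its realization by symmetric interpolation are the new ingredients.

## 2. Preliminaries

In a *linear scheme*, transmitter $i$ holds a vector $v_i$ of complex symbols and sends $\Phi_i(t)v_i$, where $\Phi_i(t)$ is a measurable function of earlier channels. A receiver *learns* a linear function of the symbols if, for almost every channel realization, it can compute that function linearly from its noiseless outputs, for all values of the symbols.

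**Lemma 4.** Suppose a linear scheme has $T$ slots, each transmitter holds $q$ symbols, and each receiver $j$ learns $v_j$. Then $q/T$ DoF per user is achievable.

*Proof.* Divide all inputs in slot $t$ by $1+\max_i\|\Phi_i(t)\|$. Every node knows this factor, and the receivers undo it. Independent $\mathcal{CN}(0,P/q)$ symbols then meet the power constraint.

Receiver $j$ obtains $v_j$ plus Gaussian noise. The noise covariance $\Sigma_j$ depends only on the channels and is finite almost surely. Coding over independent repetitions of the scheme gives, for every $\beta>0$, a rate of at least
$$\frac qT\Pr(\|\Sigma_j\|\le\beta)\log\Big(1+\frac P{q\beta}\Big).$$
Divide by $\log P$, let $P\to\infty$, and then let $\beta\to\infty$. ∎

We ignore noise in all schemes from now on. *Generic* means outside a Lebesgue null set. A nonzero polynomial is generically nonzero. Consequently, a matrix with polynomial entries that has full column rank at one point has full column rank generically.

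Let $\mathcal P$ be a space of polynomials with basis $p_1,\dots,p_h$. Points $\mu_1,\dots,\mu_h$ are *unisolvent* for $\mathcal P$ if the matrix $(p_k(\mu_l))$ is invertible.

**Lemma 5.** Fix finitely many polynomials on a finite-dimensional complex vector space. Let $\mathcal P_m$ be the span of all products of at most $m$ of them, with repetition allowed and including the empty product $1$. Put $h_m=\dim\mathcal P_m$.

(a) For every $\varepsilon>0$, some $m$ satisfies $h_{m+1}\le(1+\varepsilon)h_m$.

(b) Generic $h_m$-tuples of points are unisolvent for $\mathcal P_m$.

*Proof.* With $q$ generators, $1\le h_m\le(m+1)^q$. This excludes exponential growth and proves (a).

Only the zero polynomial vanishes everywhere, so point evaluations span the dual of $\mathcal P_m$. Hence $\det(p_k(\mu_l))$ is a nonzero polynomial in the points, which proves (b). ∎

For $g\ge M+N$, write $[g]=\{1,\dots,g\}$ and define the code
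$$\mathcal C_g=\Big\{z\in\mathbb C^g:\ \sum_{s=1}^g s^ez_s=0\ \text{ for }0\le e<g-N\Big\}.$$
By the Vandermonde determinant, **a codeword that vanishes in $N$ positions is zero**. Call a sequence of vectors $(w_s)_{s\in[g]}$ a *vector codeword* if each of its coordinate sequences lies in $\mathcal C_g$.

**Lemma 6.** Let $J\subseteq[g]$ have size $M+N$. There are matrices $D_s\in\mathbb C^{N\times M}$, $s\in J$, with the following property. If $(z_s,u_s)_{s\in[g]}$ is a vector codeword with values in $\mathbb C^N\times\mathbb C^M$, and $z_s+D_su_s=0$ for all $s\in J$, then the vector codeword is zero.

*Proof.* Identify both $J$ and the $N+M$ coordinates with $\mathbb Z/(M+N)$. Let $E_s$ be the $N\times(N+M)$ matrix selecting coordinates $s,\dots,s+N-1$. Each coordinate is selected at $N$ positions. Therefore the map $w\mapsto(E_sw_s)_{s\in J}$ is injective on vector codewords.

Injectivity persists under small perturbations of the $E_s$. Perturb each one so that its left $N\times N$ block is invertible. Multiplying on the left by the inverse of that block gives a matrix $[\,I_N\ \ D_s\,]$ with the same kernel. ∎

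## 3. The scheme

### 3.1 Packets and requests

Fix an integer $B\ge1$, and put
$$r_b=BM+bN\qquad(b\ge0).$$

A *packet* is a vector $v=(v_1,\dots,v_K)$ whose component $v_i\in\mathbb C^{BM}$ is held by transmitter $i$. A linear combination of packets, with scalar coefficients known to all transmitters, is again a packet.

A *label* is a pair $\lambda=(F,G)$. It consists of precoders $F_i\in\mathbb C^{M\times BM}$ and matrices $G_{ji}\in\mathbb C^{N\times M}$, for $i,j\in[K]$. Define
$$I_j(\lambda)v=\sum_{i\ne j}G_{ji}F_iv_i .$$
If $v$ is sent with precoders $F$ in a slot with channel $G$, receiver $j$ observes
$$I_j(\lambda)v+G_{jj}F_jv_j. \tag{3}$$

A *$b$-request* is a list $\mu=(\lambda_1,\dots,\lambda_b)$ of labels. To *serve $\mu$ on $v$* is to make every receiver $j$ learn
$$R_j(\mu)v=\big(v_j,\ I_j(\lambda_1)v,\dots,I_j(\lambda_b)v\big)\in\mathbb C^{r_b}.$$

Call a pair of positive integers $(n,T)$ *$b$-feasible* if the following holds. For generic $b$-requests $\mu_1,\dots,\mu_n$, fixed in advance and known to all nodes, there is a $T$-slot linear scheme that serves them on $n$ arbitrary packets, one request per packet. Let $C_b$ be the infimum of $T/n$ over $b$-feasible pairs.

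Serving a $0$-request is the original communication problem. By Lemma 4,
$$\frac{KN}{d}\le\frac{NC_0}{r_0}. \tag{4}$$

**Lemma 7.** For every $b$, we have $C_b\le KBM/N$.

*Proof.* Take $N$ packets. Each transmitter assigns $BN$ of its symbols to each of its antennas. Arrange all $KM$ transmit antennas in a cycle, noting that $KM>N$ because $x\ge1$.

Activate each of the $KM$ windows of $N$ consecutive antennas for $B$ slots. In every slot, each active antenna sends a new symbol. Each antenna is active for $BN$ slots, so all symbols are sent in $KBM$ slots. The $N\times N$ channel from the active antennas to any receiver is almost surely invertible, so all receivers learn all symbols. ∎

The central step is the following recursion.

**Proposition 8.** Suppose that either

- (I) $b=0$ and $c=B$, or
- (II) $b\ge B$ and $c=b+1$.

Then
$$\frac{C_b}{r_b}\le\frac{c-b}{r_b}+\frac{C_c}{r_c}. \tag{5}$$

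We prove both cases together in Sections 3.2–3.4. Put $g=M+N$ in case (I) and $g=r_c$ in case (II). In both cases,
$$g\ge M+N,\qquad\frac{g-N}{g}=\frac{r_b}{r_c}. \tag{6}$$

### 3.2 Symmetric coordinates

For a $c$-request $\mu=(\lambda_1,\dots,\lambda_c)$, let $\xi_a$ be the top-left entry of the block $G_{12}$ of $\lambda_a$. Define a linear map on $\mathbb C^{BM}\times(\mathbb C^N)^c$ by
$$S(\mu)(u,z_1,\dots,z_c)=\Big(u,\ \sum_a z_a,\ \sum_a\xi_az_a,\ \dots,\ \sum_a\xi_a^{c-1}z_a\Big).$$
It is invertible when the $\xi_a$ are distinct. Put
$$A_j(\mu)=S(\mu)R_j(\mu).$$

The entries of $A_1,\dots,A_K$ are polynomials in $\mu$. Let $\mathcal P_m$ be the spaces they generate, as in Lemma 5. The sums defining $S$ are symmetric in the labels, and no $I_j$ involves a direct block $G_{ii}$. This gives the following property.

> **Invariance.** Every $p\in\mathcal P_m$ is unchanged by permuting the labels of $\mu$ and by altering any direct blocks $G_{ii}$ in them.

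Fix $\varepsilon>0$. Choose $m$ with $h_{m+1}\le(1+\varepsilon)h_m$, and write $h=h_m$.

### 3.3 The rank condition

Consider an array of $c$-requests $\mu_{l,s}$, indexed by $l\in[h]$ and $s\in[g]$. Write $(F^{l,s,a},G^{l,s,a})$ for the $a$-th label of $\mu_{l,s}$.

**Lemma 9.** For a generic array and every $j$, the vectors
$$w_{l,s}=(u_{l,s},z_{l,s,1},\dots,z_{l,s,c})\in\mathbb C^{r_c}$$
are uniquely determined by the quantities
$$z_{l,s,a}+G^{l,s,a}_{jj}F^{l,s,a}_ju_{l,s}\qquad(l\in[h],\ s\in[g],\ b<a\le c) \tag{7}$$
and
$$\sum_{l,s}s^e\,p(\mu_{l,s})\,S(\mu_{l,s})\,w_{l,s}\qquad(p\in\mathcal P_m,\ 0\le e<g-N). \tag{8}$$

*Proof.* It suffices to let $p$ run over a basis. The resulting linear system has coefficients that are polynomials in the array. Thus, for each fixed $j$, we need only find one array for which the vanishing of (7) and (8) forces all $w_{l,s}=0$.

*Construction of the array.* Choose $c$-requests $\mu_1,\dots,\mu_h$ such that:

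1. they are unisolvent for $\mathcal P_m$;
2. each $S(\mu_l)$ is invertible;
3. for each $l$, the precoders $F_j^{l,1},\dots,F_j^{l,B}$ in the first $B$ labels of $\mu_l$ stack to an invertible $BM\times BM$ matrix.

All three conditions hold generically.

Next choose sets $J_1,\dots,J_c\subseteq[g]$ with
$$|J_a|=M+N\quad(a\le B),\qquad |J_a|=N\quad(a>B).$$
In case (I), take every $J_a=[g]$. In case (II), take a partition of $[g]$, which is possible because $B(M+N)+(c-B)N=r_c=g$. In both cases, each $s$ belongs to exactly $c-b$ of the sets.

For $a\le B$, let $D_{a,s}$, $s\in J_a$, be the matrices that Lemma 6 provides for $J_a$. For $a>B$, put $D_{a,s}=0$.

Obtain $\mu_{l,s}$ from $\mu_l$ as follows. For each $a$ with $s\in J_a$, replace the block $G_{jj}$ of the $a$-th label by $D_{a,s}$. Then move these $c-b$ labels to the end of the list.

*Injectivity.* Suppose that (7) and (8) vanish. Reindex the blocks $z_{l,s,a}$ by the positions their labels had in $\mu_l$. By invariance and the symmetry of $S$, the vanishing of (8) now reads
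$$\sum_l p(\mu_l)\,S(\mu_l)\sum_s s^ew_{l,s}=0\qquad(p\in\mathcal P_m,\ 0\le e<g-N).$$
Conditions 1 and 2 give $\sum_s s^ew_{l,s}=0$ for every $l$ and $e$. So, for each $l$, the sequence $(w_{l,s})_s$ is a vector codeword.

After the same reindexing, the vanishing of (7) reads
$$z_{l,s,a}+D_{a,s}F_j^{l,a}u_{l,s}=0\qquad(a\in[c],\ s\in J_a).$$

For $a\le B$, apply Lemma 6 to the vector codeword $(z_{l,s,a},F_j^{l,a}u_{l,s})_s$. It gives $z_{l,s,a}=0$ and $F_j^{l,a}u_{l,s}=0$ for all $s\in[g]$. Condition 3 then gives $u_{l,s}=0$.

For $a>B$, the vector codeword $(z_{l,s,a})_s$ vanishes at the $N$ positions of $J_a$, so it is zero. Hence every $w_{l,s}=0$. ∎

The special array only certifies that a minor is a nonzero polynomial. The actual channels never need to repeat.

### 3.4 Proof of Proposition 8

Choose a $c$-feasible pair $(n',T')$ with $T'/n'\le C_c+\varepsilon$. We serve generic $b$-requests on $n'gh$ packets, divided into $n'$ batches of $gh$ packets.

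For each batch, fix in advance auxiliary $c$-requests
$$\nu_{e,l}\qquad(0\le e<g-N,\ l\in[h]).$$
Divide the auxiliary requests of all batches into $(g-N)h$ groups of size $n'$. Choose them jointly generically. Then each group can be served in $T'$ slots, and each tuple $(\nu_{e,1},\dots,\nu_{e,h})$ is unisolvent for $\mathcal P_m$.

Carry out Steps 1–3 for each batch. Denote the packets of the batch by $v_{l,s}$, with $l\in[h]$ and $s\in[g]$.

**Step 1: transmit.** Send each packet in $c-b$ slots of its own, using precoders fixed in advance. The precoders and the channel of each slot form a new label. Append these labels to the packet's given $b$-request, and call the resulting $c$-request $\mu_{l,s}$.

The given requests, the new precoders and the new channels together are the coordinates of the array $(\mu_{l,s})$. By Fubini's theorem, for generic given requests we can fix the precoders so that the conclusion of Lemma 9 holds for almost every channel realization.

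This step takes $(c-b)gh$ slots. Afterwards, delayed CSIT gives every transmitter the whole array.

**Step 2: form fewer packets.** For each $0\le e<g-N$, define $v'_{e,1},\dots,v'_{e,h}$ by
$$\sum_l p(\nu_{e,l})\,v'_{e,l}=\sum_{l,s}s^e\,p(\mu_{l,s})\,v_{l,s}\qquad\text{for all }p\in\mathcal P_m. \tag{9}$$
Unisolvence gives a unique solution. Each $v'_{e,l}$ is a scalar linear combination of the original packets, with coefficients known to all transmitters. Each transmitter therefore computes its component from its own data.

**Step 3: broadcast the residuals.** For $p\in\mathcal P_{m+1}$, define the packet
$$\Delta_e(p)=\sum_{l,s}s^e\,p(\mu_{l,s})\,v_{l,s}-\sum_l p(\nu_{e,l})\,v'_{e,l}.$$
The map $\Delta_e$ is linear in $p$, and it vanishes on $\mathcal P_m$ by (9).

Take a basis of a complement of $\mathcal P_m$ in $\mathcal P_{m+1}$. It has at most $\varepsilon h$ elements. For each such element $p$ and each $e$, broadcast $\Delta_e(p)$, one symbol per slot. This takes at most $\varepsilon h(g-N)KBM$ slots. Every receiver then knows $\Delta_e(p)$ for all $p\in\mathcal P_{m+1}$.

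**Step 4: recurse.** After all batches have completed Step 3, serve each auxiliary request $\nu_{e,l}$ on its packet $v'_{e,l}$. This takes $(g-N)hT'$ slots in total. The schemes used here work for all values of their input packets, so it does not matter that these packets depend on earlier channels.

**Decoding.** Fix a receiver $j$ and a batch, and put
$$w_{l,s}=R_j(\mu_{l,s})v_{l,s}.$$
By (3), the receiver's observations in Step 1 are exactly the quantities (7).

Now fix $e$ and $p\in\mathcal P_m$, and consider
$$\sum_{l,s}s^e\,p(\mu_{l,s})A_j(\mu_{l,s})v_{l,s}\ -\ \sum_l p(\nu_{e,l})A_j(\nu_{e,l})v'_{e,l}. \tag{10}$$
Its $\alpha$-th coordinate is
$$\sum_\beta\Big[\Delta_e\big(p\cdot(A_j)_{\alpha\beta}\big)\Big]_\beta ,$$
where $[\,\cdot\,]_\beta$ denotes the $\beta$-th scalar coordinate of a packet. Each product $p\cdot(A_j)_{\alpha\beta}$ lies in $\mathcal P_{m+1}$. So the receiver knows (10) from Step 3.

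It knows the second sum in (10) from Step 4, because $A_j=SR_j$. It therefore knows the first sum, which is (8).

By Lemma 9, the receiver learns every $w_{l,s}$. The first $r_b$ coordinates of $w_{l,s}$ are the functions originally requested.

**Cost.** Dividing the total number of slots by $n'gh$ gives
$$C_b\le(c-b)+\frac{g-N}{g}\big(\varepsilon KBM+C_c+\varepsilon\big).$$
Let $\varepsilon\to0$ and use (6). This proves (5). ∎

### 3.5 The right inequality of Theorem 1

Let $E\ge B$ be the least integer with $r_E\ge KBM$. Since $x\ge1$, we have $r_{B-1}=B(M+N)-N<KBM$. Hence $r_{E-1}<KBM$, even if $E=B$.

Apply Proposition 8 along $0\to B\to B+1\to\dots\to E$, and finish with Lemma 7:
$$\frac{NC_0}{r_0}\le\frac NM+\sum_{b=B}^{E-1}\frac N{r_b}+\frac{KBM}{r_E}.$$
The last term is at most $1$. Also $N/r_b\le-\ln(1-N/r_b)=\ln(r_b/r_{b-1})$. The sum telescopes, and (4) gives
$$\frac{KN}{d}\le\frac NM+1+\ln\frac{KBM}{B(M+N)-N}.$$
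Letting $B\to\infty$ proves the right inequality in (1). Every scheme used has finite length, independent of $P$, and gives all users the same DoF. ∎

## 4. The converse

Consider any reliable sequence of codes, not necessarily linear, with block length $n$ and rates $\rho_1,\dots,\rho_K$. Number the receive antennas in order of receiver. Add virtual receive antennas, with independent channels and noise of the same law, as needed.

Let $Y[a]$ be the output sequences of the first $a$ antennas, and let $\mathbf G$ denote all channels. Define
$$\Gamma(a,l)=I(W_{>l};Y[a]\mid W_{\le l},\mathbf G)=h(Y[a]\mid W_{\le l},\mathbf G)-na\log(\pi e),$$
where $h(\cdot)$ now denotes differential entropy.

**Lemma 10.** For each $l$, the ratio $\Gamma(a,l)/a$ is nonincreasing in $a$.

*Proof.* Fix $a<a'$. Let $Q_t$ consist of $W_{\le l}$, the outputs of the first $a'$ antennas before slot $t$, and the channels in all slots other than $t$.

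The pair $(X(t),Q_t)$ is independent of the channel and noise in slot $t$. So, given $Q_t$, the pairs (channel row, output) of the different antennas in slot $t$ are exchangeable.

Let $f_t(k)$ be the entropy of the first $k$ outputs in slot $t$, given $Q_t$ and $G(t)$. By exchangeability, and because conditioning reduces entropy, $f_t$ has nonincreasing increments. Since $f_t(0)=0$, we get $f_t(a)\ge(a/a')f_t(a')$. The chain rule now gives
$$h(Y[a]\mid W_{\le l},\mathbf G)\ge\sum_tf_t(a)\ge\frac a{a'}\sum_tf_t(a')=\frac a{a'}\,h(Y[a']\mid W_{\le l},\mathbf G).$$
Subtracting the noise entropies proves the claim. ∎

Fano's inequality gives
$$n\rho_l\le\Gamma(lN,l-1)-\Gamma(lN,l)+o(n).$$
Divide by $lN$, sum over $l\le k$, and telescope using Lemma 10. Each scalar output has average power at most $1+KP$, so $\Gamma(N,0)\le nN\log(1+KP)$. We obtain
$$\sum_{l\le k}\frac{n\rho_l}{lN}+\frac{\Gamma(kN,k)}{kN}\le n\log(1+KP)+o(n). \tag{11}$$

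Taking $k=K$, for every ordering of the users, proves $\mathcal D\subseteq\mathcal R$. Averaging over the orderings gives $KN/d\ge H_K$.

Now take $k=\lfloor x\rfloor$, so that $1\le k<K$. Put $a=(K-k)M$ and $a'=\max\{a,KN\}$. The inequality $k\le x$ is equivalent to $kN\le a$.

Given $W_{\le k}$ and $\mathbf G$, the signals of the first $k$ transmitters can be subtracted. In each slot, the channel $U$ from the remaining $a$ transmit antennas to the first $a$ receive antennas is almost surely invertible. Let $U'$ be their channel to the other $a'-a$ antennas, and put $L=U'U^{-1}$.

Those other outputs equal $L$ times the first $a$ outputs, up to an error with covariance $I+LL^*$. Hence
$$\Gamma(a',k)-\Gamma(a,k)\le n\kappa,\qquad \kappa=\mathbb E\log\det(I+LL^*),$$
with $\kappa=0$ if $a'=a$. The constant $\kappa$ does not depend on $P$. It is finite by Cramer's rule, because the log-determinant of a Gaussian matrix is integrable.

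Fano's inequality and Lemma 10 now give
$$\sum_{l>k}n\rho_l\le\Gamma(a',k)+o(n)\le\frac a{kN}\Gamma(kN,k)+n\kappa+o(n).$$
Substituting into (11), we find that every point of $\mathcal D$ satisfies
$$\sum_{l\le k}\frac{d_l}{lN}+\frac1{(K-k)M}\sum_{l>k}d_l\le1.$$
Averaging over the orderings gives $KN/d\ge H_k+N/M$.

Finally, $H_k-\ln(k+1)$ increases with $k$, so
$$1+\ln x-H_k<1+\ln(k+1)-H_k\le\ln2 .$$
This completes the proof of Theorem 1. ∎

## 5. Proof of Corollary 2

For fixed $M$ and $N$, Theorem 1 gives $KN/d=\ln K+O(1)$.

Put $y=N/M$. The right side of (1) equals $1+\ln K+y-\ln(1+y)$, which increases with $y$. For $y\le1$ it is at most $2+\ln(K/2)$. This proves (2).

The inclusion $\mathcal D\subseteq\mathcal R$ was proved in Section 4. For the other inclusion, note that
$$2+\ln(k/2)\le\tfrac43H_k\qquad(k\ge2).$$
Indeed, equality holds at $k=2$, and $\ln\frac k{k-1}\le\frac4{3k}$ for $k\ge3$. Thus any $k$ users can each obtain $3N/(4H_k)$ DoF while the others are silent. This also holds for $k=1$, since $M\ge N$.

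Take a point of $\mathcal R$, ordered so that $d_1\ge\dots\ge d_K$, and put $d_{K+1}=0$. Serve users $1,\dots,k$ for a time fraction $(d_k-d_{k+1})H_k/N$. These fractions sum to $\sum_kd_k/(kN)\le1$. User $j$ obtains $\frac34\sum_{k\ge j}(d_k-d_{k+1})=\frac34d_j$. ∎

## 6. Proof of Theorem 3

The second term in the maximum is Theorem 1 with $M=K$ and $N=1$. For the first term we use four phases, of which the first two follow [2, 14].

A symbol has *type $(i\mid S)$* if transmitter $i$ holds it, receiver $i$ needs it, and all receivers in $S$ know it. Write $g_{ki}$ for the channel row from the active antennas of transmitter $i$ to receiver $k$ in the slot under discussion. Every square system below is almost surely invertible, because its rows are independent Gaussian vectors.

**Phase 1.** Each transmitter $i$ is active alone for $2(K-1)$ slots and sends $K$ new symbols per slot. Receiver $i$ can decode once it obtains the observations of the other $K-1$ receivers. This leaves $2(K-1)$ symbols of type $(i\mid\{j\})$ for every ordered pair $i\ne j$.

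**Phase 2.** Each pair $\{i,j\}$ uses two slots. In each slot, transmitter $i$ sends a vector $a$ of $K-1$ symbols of type $(i\mid\{j\})$, and transmitter $j$ sends a vector $b$ of $K-1$ symbols of type $(j\mid\{i\})$.

Receiver $i$ cancels $b$. To decode $a$, it then needs only the $K-2$ values $g_{ki}a$ with $k\notin\{i,j\}$. Likewise, receiver $j$ needs the values $g_{kj}b$.

For each such $k$, collect these values over the two slots into vectors $\alpha,\beta\in\mathbb C^2$, respectively. Receiver $j$ knows $\alpha$, receiver $i$ knows $\beta$, and receiver $k$ knows $\alpha+\beta$.

**Phase 3.** For each pair $\{i,j\}$ and each third user $k$, use one slot in which transmitter $i$ sends $\alpha$ and transmitter $j$ sends $\beta$. Receiver $i$ obtains $g_{ii}\alpha$, and receiver $j$ obtains $g_{jj}\beta$.

Put $\delta=g_{ki}-g_{kj}$. Receiver $k$ subtracts $g_{kj}(\alpha+\beta)$ from its observation to get $\delta\alpha$. Since it knows $\alpha+\beta$, it also gets $\delta\beta$.

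Now $\delta\alpha$ has type $(i\mid\{j,k\})$, and together with $g_{ii}\alpha$ it determines $\alpha$. Similarly, $\delta\beta$ has type $(j\mid\{i,k\})$, and together with $g_{jj}\beta$ it determines $\beta$.

**Phase 4.** In each triple of users, every transmitter has two outstanding symbols, both known to the other two receivers. Two slots of simultaneous transmission deliver them. The receivers then decode Phases 3, 2 and 1 in turn.

The scheme delivers $2K^2(K-1)$ symbols in
$$K(K-1)\Big(2+1+\frac{K-2}2+\frac{K-2}3\Big)=\frac{K(K-1)(5K+8)}6$$
slots. By Lemma 4, it achieves $12K/(5K+8)$ DoF.

**Strict improvement.** For $K=3$ and $K=4$,
$$\frac{36}{23}>\frac32=d_{\rm HC}(3),\qquad\frac{12}7>\frac{108}{65}=d_{\rm HC}(4).$$

For $K\ge5$, we have $\frac1K-\ln(1+\frac1K)\le\frac1{2K^2}\le0.02$. So the second term in Theorem 3 is at least
$$\ell(K)=\frac K{1.02+\ln K},$$
which increases with $K$.

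On the other hand, $\sigma-\sigma/n+1/n^2\ge\sigma-\sigma^2/4$ for all $n$. Therefore
$$d_{\rm HC}(K)\le u(K):=\frac4{\sigma_K(4-\sigma_K)}.$$
The sequence $\sigma_K$ decreases from $1$ to $1/4$, because $(K-l)/(K-1)$ increases to $1$ and $\sum_{l\ge2}(l^2-1)^{-1}=3/4$. Hence $u(K)$ increases to $64/15$.

By monotonicity, the following four evaluations cover all $K\ge5$:
$$\ell(5)>1.9>u(5),\qquad \ell(6)>2.1>u(8),\qquad \ell(9)>2.7>u(16),\qquad \ell(17)>4.4>\tfrac{64}{15}.$$
This completes the proof. ∎

## 7. Scope

Theorem 1 determines the growth of the sum DoF, including its leading constant, and determines $KN/d$ to within $\ln2$. It does not give the exact DoF for general finite $K$.

The schemes use global delayed CSIT, as the model of [1] allows, whereas the particular $(K,1,K)$ scheme of [1] needs only local delayed CSIT. The block lengths in Section 3 are finite but very large, and no claim is made about performance at moderate signal-to-noise ratios.
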